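# Complete criteria for dimension-bounded quantum steering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive steering inequalities that assume only the dimension of the steered system. For a qubit they give a necessary and sufficient criterion, for any number of settings and outcomes, and they strictly improve the determinant test used in experiments. We prove that trusting only the dimension loses no steerable qubit assemblage: each one is detected by three uncalibrated projective measurements, or by one uncalibrated four-outcome measurement, at any nonzero efficiency of the steered party's detectors. Both numbers are minimal. In higher dimensions, the inequalities detect isotropic states at the asymptotically optimal visibility without a shared reference frame. Moreover, every steerable state of full operator Schmidt rank can be certified from the dimension bound alone.

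*Introduction.—* Quantum steering verifies entanglement when Alice's devices are unknown and Bob's are trusted [1,2]. Small errors in the description of Bob's measurements can already produce false positives. One remedy is to bound these errors and correct the inequality [3–5]. Another is dimension-bounded steering, introduced by Moroder *et al.* [6], in which nothing is assumed about Bob's measurements except the dimension on which they act.

Moroder *et al.* gave a sufficient criterion based on a determinant. For a noisy singlet and three Pauli measurements it matches the trusted threshold. Wollmann, Uola and Costa [7] tested it with photons and studied its robustness to misaligned frames. They showed that random orthogonal triads always violate it at visibility above $1/\sqrt3$, whereas with two settings it fails once the measurement planes are tilted by $60^\circ$. Related work treats entanglement with both dimensions bounded, where fractional powers of singular values [8] and insensitivity to loss [9] have appeared. To our knowledge, no exact criterion for dimension-bounded steering was known. Nor was it known whether the agreement with trusted steering survives beyond symmetric examples.

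Here we settle both questions for a steered qubit. We first derive a family of inequalities valid in every dimension. We then show that for a qubit it is complete and detects every steerable assemblage. Finally, we apply it to the misalignment scenarios of Ref. [7] and to higher dimensions, which that work left for future study.

*Quantum steering.—* Alice chooses a setting $x$ and obtains $a$; Bob chooses $y$ and obtains $b$. All sets are finite, and $p(a,b|x,y)$ is non-signalling. A deterministic strategy $\lambda=(\lambda_x)_x$ assigns an outcome to each of Alice's settings. The assemblage $\{\varrho_{a|x}\}$ of Bob's unnormalised conditional states is unsteerable if $\varrho_{a|x}=\sum_{\lambda:\lambda_x=a}\omega_\lambda$ with $\omega_\lambda\ge0$. A state is steerable if it produces a steerable assemblage.

Following Ref. [6], we call the table $p$ *$d$-unsteerable* if there are operators $\omega_\lambda\geq0$ and POVMs $\{M_{b|y}\}_b$ on $\mathbb C^d$ with

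$$p(a,b|x,y)=\sum_{\lambda:\lambda_x=a}\operatorname{tr}[\omega_\lambda M_{b|y}]. \tag{1}$$

Otherwise it is *$d$-steerable*. The POVMs are arbitrary but, as in Refs. [6,7], do not depend on $\lambda$.

We discard outcomes of probability zero and write $j=(b,y)$. Alice's conditional and marginal distributions are

$$q_j(a|x)=\frac{p(a,b|x,y)}{p(b|y)},\qquad \bar q(a|x)=p(a|x).$$

*Steering inequalities from conditional covariances.—* Choose numbers $s_{a|x}$ and vectors $\vec z_{a|x}$ in a Euclidean space, and set $s_\lambda=\sum_xs_{\lambda_x|x}$ and $\vec z_\lambda=\sum_x\vec z_{\lambda_x|x}$. We call these weights *admissible* if $s_\lambda>0$ and $|\vec z_\lambda|\le s_\lambda$ for all $\lambda$. They are a vector-valued version of the steering maps of Ref. [6]. Each of Bob's outcomes defines a point

$$\vec v_j=\frac{\sum_{a,x}q_j(a|x)\,\vec z_{a|x}}{\sum_{a,x}q_j(a|x)\,s_{a|x}}. \tag{2}$$

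The denominator is an average of the $s_\lambda$, so it is positive. Let $\xi$ be any probability distribution on the labels $j$, and let $\Gamma$ be the covariance matrix of the $\vec v_j$ under $\xi$.

**Theorem 1.** *If $p$ is $d$-unsteerable, then for all admissible weights and all $\xi$,*

$$\operatorname{tr}\Gamma^{1/3}\le(d-1)^{2/3}. \tag{3}$$

*Proof.* Take a model (1) and let $R=\sum_\lambda s_\lambda\omega_\lambda$. We work on the support of $R$, of dimension $d'\le d$. As in the mapping from steering to joint measurability [10], define a POVM and states by

$$G_\lambda=s_\lambda R^{-1/2}\omega_\lambda R^{-1/2},\qquad \tau_j=\frac{R^{1/2}M_jR^{1/2}}{\operatorname{tr}[RM_j]}.$$

Then $\vec v_j=\sum_\lambda(\vec z_\lambda/s_\lambda)\operatorname{tr}[G_\lambda\tau_j]$. Let $g_\lambda$ and $n_j$ be the traceless parts of $G_\lambda$ and $\tau_j$. Up to a constant shift, $\vec v_j=Tn_j$, where

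$$T=\sum_\lambda(\vec z_\lambda/s_\lambda)\operatorname{tr}[g_\lambda\,\cdot\,].$$

Positivity gives $\|g_\lambda\|_2\le\sqrt{1-1/d'}\operatorname{tr}G_\lambda$, so the trace norm obeys $\|T\|_1\le d'\sqrt{1-1/d'}$. The covariance $N$ of the $n_j$ has $\operatorname{tr}N\le1-1/d'$, and $\Gamma=TNT^T$.

Write $\nu_i$ for decreasingly ordered singular values. Horn's inequality $\sum_i\nu_i(XY)^r\le\sum_i\nu_i(X)^r\nu_i(Y)^r$, valid for $r>0$ [11], followed by Hölder's inequality, gives

$$\operatorname{tr}\Gamma^{1/3}=\sum_i\nu_i(TN^{1/2})^{2/3}\le\|T\|_1^{2/3}(\operatorname{tr}N)^{1/3}\le(d'-1)^{2/3}.\qquad\square$$

A special case needs only correlators. Let $d=2$, let the outcomes be $\pm1$, and define

$$C_{xy}=\tfrac12\big(\langle A_x\rangle_{+,y}-\langle A_x\rangle_{-,y}\big)=\frac{\langle A_xB_y\rangle-\langle A_x\rangle\langle B_y\rangle}{1-\langle B_y\rangle^2},$$

where $\langle\cdot\rangle_{b,y}$ is conditioned on Bob's result. Take distributions $\kappa_x$ and $\xi_y$. Choose $s_{\pm|x}=\kappa_x$, mutually orthogonal vectors $\vec z_{+|x}=-\vec z_{-|x}$ of length $\sqrt{\kappa_x}$, and $\xi_{(\pm,y)}=\xi_y/2$. Viewing $\kappa$ and $\xi$ as diagonal matrices, the law of total covariance gives $\Gamma\ge\kappa^{1/2}C\xi C^T\kappa^{1/2}$. Hence 2-unsteerable data satisfy

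$$\sum_i\nu_i\big(\kappa^{1/2}C\,\xi^{1/2}\big)^{2/3}\le1. \tag{4}$$

With $m$ settings per side and uniform weights, the arithmetic–geometric mean inequality turns Eq. (4) into $|\det C|\le m^{-m/2}$. Dropping the denominators $1-\langle B_y\rangle^2$ weakens this further and gives exactly the determinant test used in Ref. [7].

*Completeness for qubits.—* Regard $p$ as a matrix with rows $(a,x)$ and columns $(b,y)$. Any table produced with a qubit on Bob's side has rank at most four. Our first main result is that this condition and Eq. (3) are the only constraints.

**Theorem 2.** *A non-signalling table is 2-unsteerable if and only if it has rank at most four and $\operatorname{tr}\Gamma^{1/3}\le1$ for all $\xi$ and all admissible weights with $\vec z_{a|x}\in\mathbb R^3$.*

Thus no test based on the qubit assumption can detect steering in a qubit experiment that Eq. (3) misses. Our second main result compares this scenario with trusted tomography.

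**Theorem 3.** *Let $\{\varrho_{a|x}\}$ be any steerable qubit assemblage. Each of the following can be chosen so that the resulting table violates Eq. (3) with $d=2$:*

*(i) three projective measurements for Bob;*

*(ii) a single POVM for Bob with at most four outcomes.*

The proofs are in Appendices A–C. Bob's measurements depend on the assemblage and need not be orthogonal. Knowledge of them helps to design the experiment but plays no role in the certification. Alice's measurements are unchanged and her dimension is arbitrary.

Neither number can be lowered, even for a trusted Bob. Two projective measurements, or one three-outcome POVM, probe only a plane of the Bloch ball. Consider the Werner state $\varrho_\mu=\mu|\psi^-\rangle\langle\psi^-|+(1-\mu)\mathbb 1/4$ with $1/2<\mu\le2/\pi$, which is steerable by projective measurements [1]. Its statistics in any plane have the following standard model [12]. The hidden Bloch vector $\vec n$ is uniform on the great circle in that plane. For a direction $\vec a$ with in-plane part $\vec a_\parallel$, Alice answers $-\operatorname{sgn}(\vec a\cdot\vec n)$ with probability $\pi\mu|\vec a_\parallel|/2$, and randomly otherwise.

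The criterion is also insensitive to Bob's losses. Multiplying each effect $M_j$ by an efficiency $\eta_j>0$ leaves $q_j$ unchanged, and no-click outcomes can be given weight $\xi_j=0$. Theorem 3 therefore holds at every nonzero efficiency. Fair sampling is not assumed, because Eq. (1) allows arbitrary no-click effects on the qubit. Alice's no-click events must be kept as outcomes, as in ordinary steering.

*Misaligned and random measurements.—* In the two-setting geometry of Ref. [7], each party measures two orthogonal directions on $\varrho_\mu$. Alice's pair is rotated by $\alpha$ within a plane tilted by $\Phi$ against Bob's. With $c=|\cos\Phi|$ we have, up to signs, $C=\mu O_\alpha\operatorname{diag}(1,c)$, where $O_\alpha$ is a rotation. The determinant test requires $2\mu^2c>1$.

First take $\kappa$ uniform and $\xi\propto(1,c)$. The left side of Eq. (4) equals $[\mu^2(1+c)^2/2]^{1/3}$, so steering is certified for every $\alpha$ when

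$$\mu(1+c)>\sqrt2. \tag{5}$$

Since $(1+c)^2\ge4c$, this strictly enlarges the determinant range. It coincides with the frame-independent criterion of Ref. [13], which trusts Bob's measurements.

Next take $\kappa=\xi\propto(1,c^2)$. The matrix in Eq. (4) has diagonal entries of moduli $t_1=\mu|\cos\alpha|/(1+c^2)$ and $t_2=c^3t_1$. Its singular values satisfy $\nu_1\ge t_1$ and $\nu_1\nu_2=\mu^2c^3/(1+c^2)^2\ge t_1t_2$. Hence $\nu_1^{2/3}+\nu_2^{2/3}\ge t_1^{2/3}+t_2^{2/3}$, and steering is certified when

$$\mu^2\cos^2\!\alpha\,(1+c^2)>1. \tag{6}$$

This is the entire range that Ref. [7] obtains from the Tsallis ($q=2$) and Rényi criteria with a trusted Bob. For the singlet at $\alpha=0$, every tilt below $90^\circ$ is now tolerated.

More settings for Alice lower the visibility threshold. Let her directions satisfy $\sum_{x=1}^m\vec a_x\vec a_x^{\,T}=m\mathbb 1/3$, and put $c_m=\max_\pm|\sum_x\pm\vec a_x|/m$. Let Bob measure any orthogonal triad $\vec b_y$. The weights $s_{\pm|x}=1/m$ and $\vec z_{\pm|x}=\pm\vec a_x/(mc_m)$ give $\vec v_{(\pm,y)}=\mp\mu\vec b_y/(3c_m)$. For uniform $\xi$,

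$$\operatorname{tr}\Gamma^{1/3}=(\mu/c_m)^{2/3}.$$

Every relative orientation therefore gives a violation for $\mu>c_m$, the threshold of the trusted and aligned test of Ref. [14]. The icosahedral and dodecahedral axes give $c_6\approx0.539$ and $c_{10}\approx0.524$. Equidistributed unions of triads give $c_m\to1/2$, which is optimal [1].

Finally, let both parties draw $m$ directions independently and uniformly, on any two-qubit state that is steerable by $n$ projective measurements. The violation in Theorem 3(i) persists when the $n+3$ directions vary within small caps, of area fraction $\epsilon>0$. It suffices that each cap contains a sampled direction. The probability of finding no violation is thus at most $(n+3)(1-\epsilon)^m$.

*Higher dimensions.—* Consider the isotropic state $\mu|\phi^+\rangle\langle\phi^+|+(1-\mu)\mathbb 1/d^2$. Let Bob's rank-one effects form a weighted 2-design, for example a complete set of mutually unbiased bases (MUBs).

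**Theorem 4.** *For any unitary misalignment between the parties, Eq. (3) is violated*

*(i) for $\mu>1/\sqrt{d+1}$, if Alice measures $d+1$ MUBs;*

*(ii) for $\mu>(\ln d+\sqrt{2\ln d})/\sqrt{d(d-1)}$, almost surely, if Alice measures sufficiently many Haar-random bases.*

Part (i) extends the $1/\sqrt3$ result of Refs. [6,7] to all prime-power dimensions. It matches thresholds previously derived for a trusted Bob [15,16]. The exact threshold for projective measurements with a trusted Bob is $(\sum_{k=2}^d1/k)/(d-1)$ [1], and the ratio of (ii) to it tends to one as $d\to\infty$. With more settings for Bob, no gap remains.

**Theorem 5.** *Let a steerable assemblage on $\mathbb C^d$ span all Hermitian matrices. There is $\delta>0$ such that its table is $d$-steerable whenever Bob measures bases whose vectors form a $\delta$-net of the pure states.*

Both proofs are in Appendix D. If a steerable state has operator Schmidt rank $d^2$, adding informationally complete settings for Alice makes its assemblage span. Theorem 5 therefore covers all steerable Werner and isotropic states, and almost all steerable states when Alice's dimension is at least $d$.

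Unlike for qubits, some such condition is needed. Take a steerable assemblage from a state that is Bell local for all POVMs [17]. Append a maximally mixed system to Bob's side until $d$ exceeds the number of strategies $\lambda$. The assemblage remains steerable, but all its tables are local and have a model (1) with orthogonal $\omega_\lambda$.

*Conclusions.—* We have characterised dimension-bounded steering of a qubit exactly. It certifies the same assemblages as trusted tomography, with the same minimal number of measurements and without any calibration of Bob's device. The resulting inequalities contain the determinant test, and in the two-setting geometry of Ref. [7] they also recover the range of the trusted Tsallis and Rényi criteria.

Our statements concern exact probabilities, and the optimal weights are not given in closed form in general. For $d>2$ we do not claim that Eq. (3) is complete. It remains open whether the number of settings in Theorem 5 can be bounded in terms of $d$ alone.

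## Appendix

### A: Violations from contact points

Let $L=\{(r_0,\vec r)\in\mathbb R^{1+k}:r_0\ge|\vec r|\}$ and $J=\operatorname{diag}(1,-1,\dots,-1)$. A *null vector* is a nonzero boundary point of $L$. The cone is self-dual, and two nonzero vectors $e,f\in L$ have $e\cdot f=0$ only if $e$ is null and $f\propto Je$. Lorentz transformations are taken to preserve $L$.

A *behaviour* is a family of probability distributions $q(\cdot|x)$. For vectors $Z_{a|x}\in\mathbb R^{1+k}$ write

$$Z_\lambda=\sum_xZ_{\lambda_x|x},\qquad Z[q]=\sum_{a,x}q(a|x)Z_{a|x}.$$

For a behaviour, $Z[q]=\sum_\lambda q^\lambda Z_\lambda$ with $q^\lambda=\prod_xq(\lambda_x|x)$. Thus $Z[q]\in L$ whenever all $Z_\lambda\in L$. Put $q_j(t)=\bar q+t(q_j-\bar q)$.

**Lemma.** *Let $\bar q$ and finitely many $q_j$ be behaviours, with $\bar q$ strictly positive, and let $0<t_0<1$. Let all $Z_\lambda$ lie in $L$, not all zero. Suppose that there are $u\in\operatorname{int}L$, null vectors $e_j$ and numbers $w_j\ge0$ such that, with $S=\sum_jw_je_je_j^T$,*

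$$Z[\bar q]=SJu,\qquad Z[q_j(t_0)]=SJe_j. \tag{7}$$

*Then the $q_j$ give $\operatorname{tr}\Gamma^{1/3}>1$ for some $\xi$ and some admissible weights in $\mathbb R^k$.*

*Proof.* Set $e_j(t)=u+(t/t_0)(e_j-u)$, so that $Z[q_j(t)]=SJe_j(t)$. Since $\bar q$ is strictly positive, $Z[\bar q]\ne0$, and so $S\ne0$.

The vectors $e_j$ with $w_j>0$ are not all parallel. Otherwise $S=we_je_j^T$ for some $j$ and $w>0$, and

$$Z[q_j]=-w\,(t_0^{-1}-1)\,(e_j^TJu)\,e_j\notin L,$$

which is impossible. Two non-parallel null vectors sum to an interior point of $L$. Hence $y^TSy$ diverges at infinity on the hyperboloid $\{y\in L:y^TJy=1\}$ and attains a minimum there. At the minimiser, $Sy$ is a positive multiple of $Jy$.

Choose a Lorentz transformation $B$ with $B^{-T}y=(1,\vec0)$ and apply it to $Z$, $u$ and the $e_j$. This preserves Eq. (7). After rescaling $Z$ and the $w_j$, we have $S=\operatorname{diag}(1,Q)$.

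For $t$ near $t_0$, write $e_j(t)=h_j(t)(1,\vec n_j(t))$ and put $\xi_j=w_jh_j(t_0)^2$. The form of $S$ says that $\xi$ is a probability distribution under which the unit vectors $\vec n_j(t_0)$ have mean zero and covariance $Q$. In particular $\operatorname{tr}Q=1$. At $t=t_0$,

$$-2h_j^2\,\vec n_j\cdot\dot{\vec n}_j=\frac{d}{dt}\big[e_j(t)^TJe_j(t)\big]=-\frac2{t_0}e_j^TJu<0.$$

The points (2) built from $Z=(s,\vec z)$ and $q_j(t)$ are $-Q\vec n_j(t)$. Their covariance is $\Gamma(t)=QN(t)Q$, where $N(t)$ is the covariance of the $\vec n_j(t)$. Thus $\Gamma(t_0)=Q^3$ and $\operatorname{tr}\Gamma(t_0)^{1/3}=1$.

We differentiate on the range of $Q$, where $\Gamma(t_0)$ is invertible. Let $\Pi$ project onto this range, which contains every $\vec n_j(t_0)$ with $\xi_j>0$. Then

$$\frac{d}{dt}\operatorname{tr}\Gamma(t)^{1/3}\Big|_{t_0}=\frac13\operatorname{tr}[\Pi\dot N]=\frac23\sum_j\xi_j\,\vec n_j\cdot\dot{\vec n}_j>0.$$

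Fix $t\in(t_0,1)$ near $t_0$ with $\operatorname{tr}\Gamma(t)^{1/3}>1$, and define

$$Z'_{a|x}=tZ_{a|x}+(1-t)\sum_{a'}\bar q(a'|x)Z_{a'|x}.$$

Then $Z'[q_j]=Z[q_j(t)]$. Moreover, $Z'_\lambda=tZ_\lambda+(1-t)Z[\bar q]$ lies in $L$ and has positive first component. So $Z'$ is admissible and gives the violation for the original $q_j$. $\square$

### B: Proof of Theorem 2

Necessity follows from Theorem 1 and the rank of Eq. (1). For sufficiency we find an extremal cone and study its contact points, in the spirit of John's ellipsoid theorem [18].

Let $W=\operatorname{span}\{q_j\}$ have dimension $1+k\le4$. If $k=0$, the table is a product and is 2-unsteerable, so let $k\ge1$. Since $\sum_bp(b|y)\,q_{(b,y)}(t)=\bar q$ for each $y$, the $q_j(t)$ span $W$ for every $t>0$.

A *model at level $t$* consists of an isomorphism $A:\mathbb R^{1+k}\to W$ and vectors $G_\lambda\in L$ such that

$$(Ae)(a|x)=\sum_{\lambda:\lambda_x=a}G_\lambda\cdot e\ \text{ for all }e,\qquad A^{-1}q_j(t)\in L\ \text{ for all }j. \tag{8}$$

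For $t>0$, the vector $u=A^{-1}\bar q$ is a strictly positive combination of vectors in $L$ that span the space. Hence $u\in\operatorname{int}L$. We may replace $(A,G_\lambda)$ by $(AB^{-1},B^{-T}G_\lambda)$, where $B$ is a positive multiple of a Lorentz transformation.

*Step 1: a model at level 1 gives Eq. (1).* Choose $B$ so that $u=(1,\vec0)$, write $A^{-1}q_j=(e_{j0},\vec e_j)$, and embed $\mathbb R^k$ in $\mathbb R^3$. The operators

$$M_j=p(b|y)(e_{j0}\mathbb 1+\vec e_j\cdot\vec\sigma),\qquad\omega_\lambda=\tfrac12(G_{\lambda0}\mathbb 1+\vec G_\lambda\cdot\vec\sigma)$$

are positive. They satisfy $\sum_bM_{b|y}=\mathbb 1$ and reproduce $p$.

*Step 2: there is a largest level $t_0\in(0,1]$.* Let $F$ be an isomorphism from $\mathbb R^k$ onto $\operatorname{span}\{q_j-\bar q\}$. Define $A(r_0,\vec r)=r_0\bar q+\varepsilon F\vec r$ and

$$G_\lambda\cdot(r_0,\vec r)=\bar q^{\,\lambda}\Big[r_0+\varepsilon\sum_x\frac{(F\vec r)(\lambda_x|x)}{\bar q(\lambda_x|x)}\Big].$$

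For small $\varepsilon$ we have $G_\lambda\in L$, and this is a model for all sufficiently small $t$.

In any model $\sum_\lambda G_\lambda$ is interior to $L$, since otherwise all $G_\lambda$ would be parallel and $A$ would have rank at most one. We may therefore normalise $\sum_\lambda G_\lambda=(1,\vec0)$. The $G_\lambda$ are then bounded. So are the vectors $A^{-1}q_j(t)$, whose first component is one. Along levels tending to their supremum $t_0\le1$, a subsequence converges. The limiting map has the spanning set $\{q_j(t_0)\}$ in its range, so it is an isomorphism onto $W$ and gives a model at level $t_0$.

*Step 3: if $t_0<1$, Eq. (3) is violated.* Take a model at level $t_0$, put $e_j=A^{-1}q_j(t_0)$, and let $\mathcal J$ be the set of $j$ for which $e_j$ is null. Consider pairs consisting of a matrix $X$ and vectors $H_\lambda$. Let $\mathcal V$ be the subspace defined by

$$(AXe)(a|x)=\sum_{\lambda:\lambda_x=a}H_\lambda\cdot e\quad\text{for all }e,a,x.$$

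Let $\mathcal O$ be the open convex cone defined by $H_\lambda\in\operatorname{int}L$ for all $\lambda$ and $e_j^TJXe_j<0$ for all $j\in\mathcal J$. It is nonempty, as $X=-J$ shows.

These sets are disjoint. For a common point, $A(1+\varepsilon X)$ and $G_\lambda+\varepsilon H_\lambda$ would satisfy the first condition in Eq. (8). For $j\in\mathcal J$, the vector $e'_j=(1+\varepsilon X)^{-1}e_j$ would obey

$$e_j'^{\,T}Je'_j=-2\varepsilon\,e_j^TJXe_j+O(\varepsilon^2)>0.$$

For small $\varepsilon>0$ all the $e'_j$ would be interior to $L$, giving a model at a level above $t_0$.

By separation, a nonzero linear functional $\ell$ vanishes on $\mathcal V$ and is nonnegative on the closure of $\mathcal O$. By self-duality and Farkas' lemma, nonnegativity means

$$\ell=\sum_\lambda Y_\lambda\cdot H_\lambda-\sum_{j\in\mathcal J}w_j\,e_j^TJXe_j,\qquad Y_\lambda\in L,\quad w_j\ge0.$$

Vanishing on $\mathcal V$ means that, for some vectors $Z_{a|x}$,

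$$\ell=\sum_{a,x}\Big[\sum_{\lambda:\lambda_x=a}H_\lambda\cdot Z_{a|x}-(AXZ_{a|x})(a|x)\Big].$$

Comparing the $H$ terms gives $Z_\lambda=Y_\lambda\in L$. Comparing the $X$ terms at $X=fg^T$, for all $g$, gives

$$Z[Af]=SJf\ \text{ for all }f,\qquad S=\sum_{j\in\mathcal J}w_je_je_j^T.$$

If all $Z_\lambda$ vanished, $Z[\cdot]$ would vanish on every behaviour and hence on $W$. This would force $S=0$ and $\ell=0$, a contradiction. Taking $f=u$ and $f=e_j$ gives Eq. (7) for $j\in\mathcal J$, and the Lemma yields a violation.

If no inequality is violated, it follows that $t_0=1$, and Step 1 completes the proof. $\square$

### C: Proof of Theorem 3

Identify a state $\frac12(r_0\mathbb 1+\vec r\cdot\vec\sigma)$ with $(r_0,\vec r)$, and an effect $e_0\mathbb 1+\vec e\cdot\vec\sigma$ with $(e_0,\vec e)$. The trace pairing becomes the dot product, the identity effect is $u=(1,\vec0)$, and rank-one effects are null vectors. The reduced state $\varrho_B$ has full rank, since otherwise the assemblage would be unsteerable.

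Let $\varrho_{a|x}(t)=t\varrho_{a|x}+(1-t)\bar q(a|x)\varrho_B$. The marginal map $(\omega_\lambda)\mapsto(\sum_{\lambda:\lambda_x=a}\omega_\lambda)$ is onto the space of Hermitian families whose sum over $a$ is independent of $x$. In this space the unsteerable families form a closed convex cone. The family $\varrho_{a|x}(0)$ is interior to it, being the image of the positive definite operators $\bar q^{\,\lambda}\varrho_B$. Hence $\varrho_{a|x}(t_0)$ lies on its boundary for some $t_0\in(0,1)$.

Let $G_\lambda\in L$ be hidden states for this boundary point, and let $\sum_{a,x}Z_{a|x}\cdot\varrho_{a|x}$ be a nonzero supporting functional there. Then $Z_\lambda\in L$, not all zero, and $Z_\lambda\cdot G_\lambda=0$ for every $\lambda$. Whenever both vectors are nonzero, $Z_\lambda$ is null and $G_\lambda=\gamma_\lambda JZ_\lambda$ with $\gamma_\lambda>0$. Set $\gamma_\lambda=0$ otherwise. Then

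$$\sum_{a,x}Z_{a|x}\,\varrho_{a|x}(t_0)^T=\sum_\lambda Z_\lambda G_\lambda^T=SJ,\qquad S=\sum_\lambda\gamma_\lambda Z_\lambda Z_\lambda^T.$$

Here $S\ge0$ and $\operatorname{tr}[JS]=0$. Applying both sides to $u$ gives $Z[\bar q]=SJu$, so $S\ne0$. Applying them to an effect $e_j$, scaled so that $\varrho_B\cdot e_j=1$, gives $Z[q_j(t_0)]=SJe_j$.

By the Lemma, **any rank-one effects $e_j$ with $S=\sum_jw_je_je_j^T$ and $w_j\ge0$ give a violation.** It remains to find economical decompositions of $S$. We use the standard fact that a real symmetric matrix has constant diagonal in some orthonormal basis.

*Three projective measurements.* Normalise

$$S=\begin{pmatrix}1&\vec m^{\,T}\\ \vec m&P\end{pmatrix},\qquad P\ge\vec m\vec m^{\,T},\quad\operatorname{tr}P=1.$$

Then $\vec m=P^{1/2}\vec v$ with $|\vec v|\le1$. As $P-\vec v\vec v^{\,T}$ has nonnegative trace, there is an orthonormal basis with $\vec o_i^{\,T}P\vec o_i\ge(\vec v\cdot\vec o_i)^2$ for $i=1,2,3$.

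Write $P^{1/2}\vec o_i=\sqrt{p_i}\,\vec b_i$ with unit vectors $\vec b_i$, and let $\beta_i=\sqrt{p_i}\,\vec v\cdot\vec o_i$. Then $|\beta_i|\le p_i$, and

$$\sum_ip_i=1,\qquad\sum_i\beta_i\vec b_i=\vec m,\qquad\sum_ip_i\vec b_i\vec b_i^{\,T}=P.$$

Consequently

$$S=\sum_{i=1}^3\sum_\pm\frac{p_i\pm\beta_i}{2}\,(1,\pm\vec b_i)(1,\pm\vec b_i)^T.$$

Spin measurements along $\vec b_1,\vec b_2,\vec b_3$ therefore prove (i).

*One POVM.* Let $r=\operatorname{rank}S$. The traceless matrix $S^{1/2}JS^{1/2}$ has zero diagonal in some orthonormal basis $o_j$ of the range of $S$. With suitable signs, $e_j=\pm S^{1/2}o_j$ are null and $S=\sum_{j=1}^re_je_j^T$, as in Ref. [19].

We want at most four such vectors whose conic hull contains $u$. If $r\le3$, add $Je_1$ with weight zero, since $u\propto e_1+Je_1$. For $r=4$ we use the following claim: *if $S\geq0$ has rank $r\ge2$, $\operatorname{tr}[JS]=0$ and $u\in\operatorname{ran}S$, the decomposition can be chosen with $u$ in its conic hull.*

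We argue by induction on $r$. In any decomposition, $u=\sum_jc_je_j$ with $c_j=e_j^TS^+u$, where $S^+$ is the pseudoinverse. At least one $c_j$ is positive. For $r=2$, the identity $1=u^TJu=2c_1c_2\,e_1^TJe_2$ shows that both are positive.

For $r\ge3$, suppose that some $c_j$ is negative. The range of $S$ has the form $\mathbb R\oplus V$ with $\dim V\ge2$, so its null vectors form a connected set. One of them, $e$, therefore satisfies $e^TS^+u=0$. Scale it so that $e^TS^+e=1$. Then $S-ee^T$ is positive semidefinite, has rank $r-1$, satisfies the trace condition, and has $u$ in its range. The induction hypothesis proves the claim.

We now have at most four rank-one operators $E_j$ that give a violation and satisfy $\sum_jc_jE_j=\mathbb 1$ with $c_j\ge0$. To make every outcome occur, set

$$M_j=(c_j+\varepsilon)K^{-1/2}E_jK^{-1/2},\qquad K=\mathbb 1+\varepsilon\sum_jE_j.$$

This is a POVM. Its conditional behaviours converge to those of the $E_j$ as $\varepsilon\to0$, so the strict violation persists for small $\varepsilon>0$. This proves (ii). $\square$

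### D: Higher dimensions

*Proof of Theorem 4.* Let Alice measure $m$ bases $\{|u_{a|x}\rangle\}$, and put $P_{a|x}=|u_{a|x}\rangle\langle u_{a|x}|-\mathbb 1/d$. Treat traceless Hermitian matrices as a Euclidean space with the Hilbert–Schmidt product. The weights $s_{a|x}=1/m$ and $\vec z_{a|x}=P_{a|x}/(m\chi)$ are admissible for

$$\chi=\max_\lambda\Big\|\frac1m\sum_xP_{\lambda_x|x}\Big\|_2=\max_X\frac1m\sum_x\max_a\langle u_{a|x}|X|u_{a|x}\rangle,$$

where $X$ ranges over traceless Hermitian matrices with $\|X\|_2=1$.

If Bob's effect is proportional to the projector $\phi_j$, then $q_j(a|x)=1/d+\mu\operatorname{tr}[P_{a|x}n_j]$ with $n_j=\phi_j^T-\mathbb 1/d$. Under the design weights, the $n_j$ have mean zero and covariance $\mathrm{Id}/[d(d+1)]$, in every frame. Hence

$$\Gamma=\frac{\mu^2\mathcal F^2}{\chi^2d(d+1)},\qquad\mathcal F=\frac1m\sum_{a,x}P_{a|x}\operatorname{tr}[P_{a|x}\,\cdot\,].$$

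When $\mathcal F=\mathrm{Id}/(d+1)$, Eq. (3) is violated precisely if

$$\mu>\chi\sqrt{d/(d-1)}. \tag{9}$$

For $d+1$ MUBs, $\mathcal F$ has this form and the $P_{a|x}$ from different bases are orthogonal. Thus $\chi^2=(d-1)/[d(d+1)]$, which gives (i).

For Haar-random bases, the law of large numbers holds uniformly on the compact set of $X$. Almost surely, $\mathcal F\to\mathrm{Id}/(d+1)$ and $\chi\to\chi_\infty=\max_X\mathbb E\max_a\langle u_a|X|u_a\rangle$.

Let $x_i$ be the eigenvalues of $X$. Each $\langle u_a|X|u_a\rangle$ is distributed as $\sum_ix_i\zeta_i/\sum_i\zeta_i$, with independent standard exponential variables $\zeta_i$. The denominator has mean $d$ and is independent of the ratio. For $0<\theta<1$, Jensen's inequality gives

$$\mathbb E\,e^{\theta d\langle u_a|X|u_a\rangle}\le\prod_i\frac1{1-\theta x_i}\le\exp\frac{\theta^2}{2(1-\theta)},$$

where we used $\sum_ix_i=0$ and $\sum_i|x_i|^l\le1$ for $l\ge2$. Bounding the maximum of the $d$ exponentials by their sum,

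$$d\chi_\infty\le\frac{\ln d}\theta+\frac\theta{2(1-\theta)}.$$

At $\theta=\sqrt{2\ln d}/(1+\sqrt{2\ln d})$ the right side equals $\ln d+\sqrt{2\ln d}$. Eq. (9) and continuity give (ii). $\square$

*Proof of Theorem 5.* We use the shrinking-factor idea of Refs. [20,21]. Let $\mathcal D(X)=\eta X+(1-\eta)\operatorname{tr}[X]\mathbb 1/d$. Since the unsteerable set is closed, we can fix $\eta<1$ such that $\{\mathcal D(\varrho_{a|x})\}$ is still steerable.

The image of the state space under $\mathcal D$ is a compact subset of its interior. For small $\delta$, it therefore lies in the convex hull of Bob's projectors $M_j$, which then also span the Hermitian matrices.

Suppose that $\operatorname{tr}[\varrho_{a|x}M_j]=\operatorname{tr}[\varrho'_{a|x}M'_j]$ for an unsteerable assemblage $\varrho'$ and effects $M'_j$ on $\mathbb C^d$. The table has rank $d^2$, so the $\varrho'_{a|x}$ span as well. Every linear relation among the $M_j$ then holds among the $M'_j$. Hence $\Lambda(M_j)=M'_j$ defines a linear map, and $\varrho_{a|x}=\Lambda^\dagger(\varrho'_{a|x})$.

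The map $\Lambda\mathcal D$ sends every state to a convex combination of the $M'_j$, so it is positive. Its adjoint $\mathcal D\Lambda^\dagger$ is positive too, and turns hidden states for $\varrho'_{a|x}$ into hidden states for $\mathcal D(\varrho_{a|x})$. This contradicts the choice of $\eta$. $\square$
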